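\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[S-curves by the Dirichlet principle]{S-curves in polynomial external
fields by the Dirichlet principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a polynomial of degree $\geq 2$. Kuijlaars and Silva proved that,
among the contours joining prescribed sectors at infinity, there is one that
maximizes the equilibrium energy in the external field $\re V$ and has the
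S-property. Their proof builds on Rakhmanov's semicontinuity theorem and on
the theory of critical measures. We give a short proof of the full theorem
that uses neither. We write the equilibrium energy as a Dirichlet integral
and pass to the limit in the potentials of a maximizing sequence. Lebesgue's
oscillation estimate provides the limit, and Weyl's lemma provides the
quadratic differential. Only textbook results are quoted.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Curves with the \emph{S-property} entered approximation theory through
Stahl's work on Pad\'e approximants \cite{Stahl85}. Gonchar and Rakhmanov
\cite{GR} added an external field and showed that such a curve, when it
exists, governs the zeros of non-hermitian orthogonal polynomials.

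A general method for proving existence is due to Rakhmanov \cite{Rakhmanov},
see also \cite{KR}. One shows that the equilibrium energy is upper
semicontinuous in the Hausdorff metric, takes a maximizing set, and proves
that its equilibrium measure is critical in the sense of
Mart\'inez-Finkelshtein and Rakhmanov \cite{MFR}. Kuijlaars and Silva
\cite{KS} carried this out for the problem
$$
\max_{\Gamma}\ \min_{\substack{\supp\mu\subset\Gamma\\ \mu(\C)=1}}
\left[\iint\log\frac1{|x-y|}\,d\mu(x)d\mu(y)+\int\re V\,d\mu\right],
$$
where $V$ is a polynomial and $\Gamma$ joins prescribed sectors at infinity.
Alves and Silva \cite{AS} later treated semiclassical fields by the same
method.

The purpose of this paper is to give a simpler proof of the theorem of
Kuijlaars and Silva. We take no limit of sets. By the Dirichlet principle,
the inner minimum over measures equals a maximum over functions that are
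nonnegative on $\Gamma$. A single test function therefore bounds the energy
of a contour from below, and we can work with functions throughout. The
contour is drawn at the end, in the set where the limit function is
nonnegative.

There are other routes to S-curves. Bertola \cite{Bertola} constructs them by
deforming Boutroux curves, without a max-min problem, and Eynard and Oukassi
\cite{EO} obtain Boutroux curves by minimizing a regularized area. Dirichlet
integrals appear in Stahl's study of sets of minimal capacity \cite{Stahl12}.
Closest to our point of view is the work of Bertola and Tovbis \cite{BT}, who
minimize a Dirichlet energy over unions of continua in a half-plane. Their
existence proof goes through continuity in the Hausdorff metric.

Our tools are classical. The compactness argument is the one Lebesgue
\cite{Lebesgue} devised for the Dirichlet problem. The fact that variations
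of the independent variable produce a holomorphic quadratic differential is
familiar from Plateau's problem \cite{Courant}. Wolf \cite{Wolf} and Gupta
and Wolf \cite{GW} combine these two ideas to construct quadratic
differentials from harmonic maps to graphs. Our contribution is to show that
they also solve the max-min problem above.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and statement of the theorem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We fix a polynomial $V(z)=a_0z^N+\cdots$ of degree $N\geq2$ and put
$\varphi=\re V$. The open disc with center $a$ and radius $r$ is $D_r(a)$,
and $D_r=D_r(0)$. We write $m_2$ for planar Lebesgue measure,
$\partial=\frac12(\partial_x-i\partial_y)$ and
$\bar\partial=\frac12(\partial_x+i\partial_y)$.

\subsection{Facts from potential theory}

The potential, the Cauchy transform and the energy of a measure $\mu$ are
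$$
U^\mu(z)=\int\log\frac1{|x-z|}\,d\mu(x),\qquad
C^\mu(z)=\int\frac{d\mu(x)}{x-z},\qquad I(\mu)=\int U^\mu d\mu .
$$
Thus $2\partial U^\mu=C^\mu$ and $-\Delta U^\mu=2\pi\mu$. For a closed set
$F\subset\C$ let
$$
I^\varphi(\mu)=I(\mu)+\int\varphi\,d\mu,\qquad
I^\varphi(F)=\inf_\mu I^\varphi(\mu).
$$
The infimum is over the probability measures on $F$ that integrate $\varphi$
and $\log(1+|x|)$ and have finite energy. A minimizer is an \emph{equilibrium
measure} of $F$.

We call $K$ a \emph{conductor} if it is a finite union of closed connected
sets, each with more than one point, and if either $K$ is bounded or
$\varphi(z)-2\log|z|\to+\infty$ as $z\to\infty$ in $K$. We use two standard
facts.

\begin{itemize}
\item[(A)] A conductor $K$ has a unique equilibrium measure $\mu_K$. Its
support is compact, its potential is continuous on $\C$, and for a suitable
constant $c_K$ the function $u_K=U^{\mu_K}+\frac12\varphi-c_K$ satisfies
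\begin{equation}\label{frostman}
u_K\geq0\ \text{ on }K,\qquad u_K=0\ \text{ on }\supp\mu_K .
\end{equation}
\item[(B)] A compact set that can be mapped onto $[0,1]$ without increasing
distances has capacity at least $1/4$. That is, it carries a probability
measure of energy at most $\log4$.
\end{itemize}

Fact (A) is \cite[Theorem I.1.3]{ST}. The exceptional polar set allowed there
is empty, since a connected set with more than one point is thin at none of
its points \cite[Section 3.8]{Ransford}. Continuity then follows from the
continuity principle \cite[Theorem 3.1.3]{Ransford}. For (B) see
\cite[Theorem 5.3.1]{Ransford}.

\subsection{Admissible contours and the S-property}

For $j=1,\dots,N$ let
$$
S_j=\Big\{z \mid |\arg z-\theta_j|<\frac{\pi}{2N}\Big\},\qquad
\theta_j=\frac{2\pi(j-1)-\arg a_0}{N}.
$$
A set \emph{stretches out to infinity} in $S_j$ if, for some $\epsilon>0$ and
all large $r$, it contains a point $z$ with $|z|=r$ and
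$|\arg z-\theta_j|<\frac\pi{2N}-\epsilon$. A \emph{contour} is a finite union
of $C^1$ Jordan arcs. The arcs are closed subsets of $\C$ and may be
unbounded. The components of a contour are thus path connected.

Let $\mathcal P$ be a partition of $\{1,\dots,N\}$, and suppose that the set
$\mathcal P_0$ of its blocks with at least two elements is not empty. In
\cite{KS} the partition is noncrossing, but we shall not need this.

\begin{definition}\label{def_T}
The class $\mathcal T=\mathcal T(\mathcal P)$ consists of the contours
$\Gamma$ such that
\begin{itemize}
\item[i)] $\Gamma$ has at most $|\mathcal P_0|$ components, and each of them
stretches out to infinity in two or more sectors;
\item[ii)] for every $A\in\mathcal P_0$, some component stretches out to
infinity in all the sectors $S_j$, $j\in A$;
\item[iii)] $\Gamma\cap S_j$ is bounded whenever $\{j\}\in\mathcal P$.
\end{itemize}
\end{definition}

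\begin{definition}
Let $\Gamma$ be a contour along which $\varphi\to+\infty$ at infinity, with
equilibrium measure $\mu$. It has the \emph{S-property} if, away from
finitely many points, $\supp\mu$ is locally an analytic arc on which
\begin{equation}\label{S}
\frac{\partial}{\partial n_+}\Big(U^\mu+\frac12\varphi\Big)=
\frac{\partial}{\partial n_-}\Big(U^\mu+\frac12\varphi\Big).
\end{equation}
Here $n_+$ and $n_-$ are the two unit normals.
\end{definition}

\subsection{The theorem}

For a polynomial $R$, a \emph{trajectory} of $-R(z)dz^2$ is a maximal curve
that avoids the zeros of $R$ and along which $\re\int^z\sqrt{R(s)}\,ds$ is
constant. It is \emph{critical} if it ends at a zero of $R$.

\begin{thm}[Kuijlaars and Silva {\cite[Theorem 2.3]{KS}}]\label{main}
There is a contour $\Gamma_0\in\mathcal T$ with
$$
I^\varphi(\Gamma_0)=\sup_{\Gamma\in\mathcal T}I^\varphi(\Gamma),
$$
and $\Gamma_0$ has the S-property. If $\mu$ is its equilibrium measure, then
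\begin{equation}\label{R}
R(z)=\Big(C^{\mu}(z)+\frac{V'(z)}2\Big)^2,\qquad z\in\C\setminus\supp\mu,
\end{equation}
is a polynomial of degree $2N-2$. The support of $\mu$ consists of finitely
many analytic arcs, which are critical trajectories of $-R(z)dz^2$ with their
endpoints. The measure $\mu$ is absolutely continuous with respect to
arclength, and
\begin{equation}\label{density}
d\mu(s)=\frac1{\pi i}R_+(s)^{1/2}\,ds .
\end{equation}
\end{thm}

In \eqref{density} each arc carries either orientation, $ds$ is the complex
line element, and $R_+^{1/2}$ is the boundary value of $C^\mu+V'/2$ from the
left.

\subsection{Comparison with the earlier proof and overview of the paper}

The proof in \cite{KS} quotes two theorems of Rakhmanov
\cite[Theorems 3.2 and 9.2]{Rakhmanov}, on upper semicontinuity and on
equilibrium measures without a growth condition. It then differentiates the
equilibrium energy of an arbitrary closed set, develops critical measures
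with unbounded support, and uses the structure of trajectories near a pole.
None of these steps occurs below. Besides (A), (B) and basic function theory,
we need Weyl's lemma and elementary properties of the Sobolev space
$W^{1,2}$.

We keep several ideas from that line of work. The deformations $z+th(z)$ are
those of \cite{MFR,Rakhmanov}. The use of $\int\sqrt R$ as a coordinate in
Lemma \ref{local} follows \cite{BR} and \cite[Lemma 5.2]{MFR}. The capacity
estimate in Lemma \ref{valleys}, and the plan of drawing $\Gamma_0$ in a
superlevel set of the potential, come from \cite[Section 5]{KS}. Everything
we need about them is proved here.

In Section \ref{sec_dirichlet} we express the equilibrium energy by a
Dirichlet integral. In Section \ref{sec_sequence} we extract a limit $u$ from
the potentials of a maximizing sequence and show that $(2\partial u)^2$ is a
polynomial. In Section \ref{sec_proof} we recover $\mu$ and $\Gamma_0$ from
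$u$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Dirichlet principle}\label{sec_dirichlet}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The functional $J$}

Let $\mathcal H$ be the space of bounded continuous real functions on $\C$
whose distributional gradient is in $L^2(\C)$. Whenever the integrals
converge, we write
$$
\langle v,w\rangle=\frac1{2\pi}\int\nabla v\cdot\nabla w\,dm_2,\qquad
\|w\|^2=\langle w,w\rangle .
$$
We need Green's formula in the following form.

\begin{lem}\label{green}
Let $\lambda$ be the difference of two compactly supported probability
measures with continuous potentials. Then $U^\lambda\in\mathcal H$, and
$\langle w,U^\lambda\rangle=\int w\,d\lambda$ for all $w\in\mathcal H$. In
particular $\|U^\lambda\|^2=I(\lambda)$.
\end{lem}

\begin{proof}
Since $\lambda(\C)=0$, we have $U^\lambda=O(|z|^{-1})$ and
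$\nabla U^\lambda=O(|z|^{-2})$ at infinity. Let a subscript $\epsilon$ denote
convolution with a standard mollifier. For bounded continuous $w$,
integration by parts gives
$$
\frac1{2\pi}\int_{D_r}\nabla w_\epsilon\cdot\nabla U^{\lambda_\epsilon}\,dm_2
=\int w_\epsilon\,d\lambda_\epsilon+O(1/r),\qquad r\to\infty .
$$
The choice $w=U^\lambda$ shows that
$\|U^{\lambda_\epsilon}\|^2\leq2\sup|U^\lambda|$, so
$U^\lambda\in\mathcal H$. For $w\in\mathcal H$ we let $r\to\infty$ and then
$\epsilon\to0$.
\end{proof}

Let $\sigma$ be normalized arclength on the unit circle, and put
$$
g=U^\sigma+\tfrac12\varphi=-\log^+|z|+\tfrac12\varphi .
$$
For continuous $v$ with $\|v-g\|<\infty$ we define
\begin{equation}\label{J}
J(v)=I^\varphi(\sigma)-2\int v\,d\sigma-\|v-g\|^2 .
\end{equation}

\begin{prop}\label{duality}
Let $K$ be a conductor. Then $u_K\in g+\mathcal H$ and
$J(u_K)=I^\varphi(K)$. If $v\in g+\mathcal H$ and $v\geq0$ on $K$, then
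$J(v)\leq I^\varphi(K)$, with equality only for $v=u_K$.
\end{prop}

\begin{proof}
Put $\lambda=\mu_K-\sigma$, so that $u_K=g+U^\lambda-c_K\in g+\mathcal H$.
Let $v=g+w$ with $w\in\mathcal H$. Expanding, and using Lemma \ref{green} in
the second line, we get
\begin{align*}
I^\varphi(K)&=I^\varphi(\sigma)+2\int g\,d\lambda+I(\lambda),\\
\|v-u_K\|^2&=\|w\|^2-2\int w\,d\lambda+I(\lambda).
\end{align*}
Subtraction gives
$$
I^\varphi(K)=J(v)+2\int v\,d\mu_K+\|v-u_K\|^2 .
$$
All assertions follow from this identity and \eqref{frostman}.
\end{proof}

\subsection{Variation of $J$}

Let $h:\C\to\C$ be smooth, with compact support in an open disc $B$. For
small real $t$, the map $h_t(z)=z+th(z)$ is a diffeomorphism of $\C$ that is
the identity outside $B$. If $v\in g+\mathcal H$, then also
$v^t=v\circ h_t^{-1}\in g+\mathcal H$.

\begin{lem}\label{variation}
As $t\to0$,
$$
J(v^t)=J(v)+\frac t\pi\re\int(2\partial v)^2\,\bar\partial h\,dm_2
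+O(t^2)\int_B|\nabla v|^2dm_2,
$$
where the implied constant depends only on $h$.
\end{lem}

\begin{proof}
The function $\psi=v^t-v\in\mathcal H$ has compact support in $B$. Since
$-\Delta g=2\pi\sigma$, we have $\int\psi\,d\sigma=\langle\psi,g\rangle$.
Hence
$$
J(v^t)-J(v)=-2\langle\psi,v\rangle-\|\psi\|^2
=\frac1{2\pi}\int_B\big(|\nabla v|^2-|\nabla v^t|^2\big)\,dm_2 .
$$
Put $p=1+t\,\partial h$ and $q=t\,\bar\partial h$. The Jacobian of $h_t$ is
$|p|^2-|q|^2$, and by the chain rule
$(\partial v^t)\circ h_t=(\bar p\,\partial v-\bar q\,\bar\partial v)/(|p|^2-|q|^2)$.
A change of variables gives
$$
\int_B|\nabla v^t|^2dm_2=\int_B
\frac{(|p|^2+|q|^2)|\nabla v|^2-2\re\big(\bar p\,q\,(2\partial v)^2\big)}
{|p|^2-|q|^2}\,dm_2 .
$$
The last integrand is
$|\nabla v|^2-2t\re\big((2\partial v)^2\bar\partial h\big)+O(t^2)|\nabla v|^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
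\section{A maximizing sequence}\label{sec_sequence}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The classes $\mathcal K_n$}

An admissible contour need not be a conductor, so we work with compact sets.
For $n\geq N$, let $\mathcal K_n$ be the class of all sets
$$
K=\bigcup_{A\in\mathcal P_0}K_A,
$$
where each \emph{piece} $K_A$ is compact, connected, and meets
$S_j\setminus D_n$ for every $j\in A$. These classes decrease with $n$. Put
$$
M_n=\sup_{K\in\mathcal K_n}I^\varphi(K),\qquad M=\lim_{n\to\infty}M_n,
$$
where for the moment the value $+\infty$ is allowed. Then
\begin{equation}\label{M}
-\infty<\sup_{\Gamma\in\mathcal T}I^\varphi(\Gamma)\leq M .
\end{equation}
The first inequality holds because the rays $\arg z=\theta_j$ with
$\{j\}\notin\mathcal P$, together with the origin, form a conductor in
$\mathcal T$. For the second, note that by Definition \ref{def_T} ii) every
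$\Gamma\in\mathcal T$ contains a set $K\in\mathcal K_n$ for each $n$, and
$I^\varphi(\Gamma)\leq I^\varphi(K)$.

We choose $K_n\in\mathcal K_n$ with $I^\varphi(K_n)\to M$, and write
$\mu_n=\mu_{K_n}$ and $u_n=u_{K_n}$. By \eqref{M} the numbers
$I^\varphi(K_n)$ are bounded below.

Different sectors are separated by an angle of at least $\pi/N$. Each piece
of $K_n$ therefore has diameter at least $2n\sin\frac\pi{2N}\geq2n/N$. Since
the pieces are connected,
\begin{equation}\label{crossing}
K_n\cap\overline{D_r(a)}\neq\emptyset\ \text{ and }\ 0<r\leq n/N
\quad\Longrightarrow\quad K_n\cap\partial D_r(a)\neq\emptyset .
\end{equation}

\begin{lem}\label{valleys}
If $\rho>1$ is large enough, then for all $n$
$$
K_n\subset D_\rho\cup W_1\cup\dots\cup W_N,\qquad
W_j=\Big\{z\mid |z|\geq\rho,\ |\arg z-\theta_j|\leq\frac{3\pi}{4N}\Big\}.
$$
Moreover, $K_n$ meets $D_\rho$ when $n\geq\rho$.
\end{lem}

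\begin{proof}
Let $z\in K_n$. By \eqref{crossing}, $x\mapsto|x-z|$ maps
$K_n\cap\overline{D_1(z)}$ onto $[0,1]$. So (B) gives
$$
I^\varphi(K_n)\leq\log4+\sup_{D_1(z)}\varphi .
$$
If $|\arg z-\theta_j|>\frac{3\pi}{4N}$ for all $j$, then the right-hand side
is at most $-|a_0||z|^N/\sqrt2+O(|z|^{N-1})$. The left-hand side is bounded
below, so $|z|$ is bounded independently of $n$.

For $n\geq\rho$, a piece of $K_n$ is connected and meets two of the disjoint
closed sets $W_j$. It cannot lie in their union, so it meets $D_\rho$.
\end{proof}

\subsection{The limit potential}

The next estimate is Lebesgue's. We write $\osc(v,X)=\sup_Xv-\inf_Xv$.

\begin{lem}\label{oscillation}
For $a\in\C$ and $0<\delta<r\leq n/N$,
$$
\osc\big(u_n,D_\delta(a)\big)^2\,\log\frac r\delta\leq
2\pi\int_{D_r(a)}|\nabla u_n|^2dm_2 .
$$
\end{lem}

\begin{proof}
Let $B=\overline{D_s(a)}$ with $\delta<s<r$. We claim that $u_n$ attains both
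its extreme values over $B$ on $\partial B$. For the minimum this holds
because $u_n$ is superharmonic. For the maximum it is clear if $B$ misses
$K_n$, since then $u_n$ is harmonic in $B$. Otherwise
$b=\max_{\partial B}u_n\geq0$, by \eqref{crossing} and \eqref{frostman}. The
open set $B\cap\{u_n>b\}$ then misses $\supp\mu_n$. So $u_n$ is harmonic in
this set and equals $b$ on its boundary, and the set must be empty.

For almost every $s$, the function $u_n$ is absolutely continuous on
$\partial B$, and the claim gives
$$
\osc\big(u_n,D_\delta(a)\big)^2\leq
\Big(\int_{\partial B}|\nabla u_n|\,|dz|\Big)^2
\leq2\pi s\int_{\partial B}|\nabla u_n|^2\,|dz| .
$$
Divide by $s$ and integrate over $(\delta,r)$.
\end{proof}

\begin{prop}\label{limit}
The number $M$ is finite, and a subsequence of $(u_n)$ converges locally
uniformly to a continuous function $u$ with the following properties.
\begin{itemize}
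\item[i)] $u$ is superharmonic in $\C$ and harmonic in $\{u\neq0\}$. The
measure $\mu=-\frac1{2\pi}\Delta u$ has mass at most $1$.
\item[ii)] $\|u-g\|<\infty$ and $J(u)\geq M$.
\item[iii)] $(2\partial u)^2=R$ almost everywhere, where $R$ is a polynomial
of degree $2N-2$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $\rho$ as in Lemma \ref{valleys}. For large $n$ we have $u_n\geq0$ at
some point of $D_\rho$. By Lemma \ref{oscillation} with $\delta=\rho$ and
$r=2\rho$,
$$
-\int u_n\,d\sigma\leq\osc(u_n,D_\rho)\leq c\,(1+\|u_n-g\|),
$$
with $c$ independent of $n$. On the other hand, by Proposition \ref{duality},
$$
I^\varphi(\sigma)-2\int u_n\,d\sigma-\|u_n-g\|^2=I^\varphi(K_n),
$$
which is bounded below. These two relations show first that $\|u_n-g\|$ is
bounded, and then that $\int u_n\,d\sigma$ is bounded. In particular
$M<\infty$. By Lemma \ref{oscillation} the sequence $(u_n)$ is now bounded
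and equicontinuous on every disc. From here on we pass to a subsequence that
converges locally uniformly, and call its limit $u$. Property i) holds for
each $u_n$ and passes to the limit.

The gradients converge too. Let $f=u_n-u_k$, and let $\chi\geq0$ be smooth
with compact support. Lemma \ref{green} with $w=\chi f$ gives
$$
\int\chi|\nabla f|^2dm_2=2\pi\int\chi f\,d(\mu_n-\mu_k)
-\int f\,\nabla\chi\cdot\nabla f\,dm_2
=O\Big(\max_{\supp\chi}|f|\Big).
$$
Hence $\nabla u_n\to\nabla u$ in $L^2_{\mathrm{loc}}$. It follows that
$\|u-g\|\leq\liminf\|u_n-g\|$, and this gives ii).

To prove iii), take $h$ as in Lemma \ref{variation} and let $t$ be small. If
$\supp h\subset D_n$, then $h_t(K_n)\in\mathcal K_n$, and $u_n^t\geq0$ on
$h_t(K_n)$. By Proposition \ref{duality} and Lemma \ref{variation},
$$
M_n\geq I^\varphi(h_t(K_n))\geq J(u_n^t)\geq I^\varphi(K_n)
+\frac t\pi\re\int(2\partial u_n)^2\,\bar\partial h\,dm_2-c't^2,
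$$
with $c'$ independent of $n$ and $t$. Letting $n\to\infty$ we obtain
$$
\frac t\pi\re\int(2\partial u)^2\,\bar\partial h\,dm_2\leq c't^2 .
$$
Since $t$ may have either sign and $h$ may be replaced by $ih$, the integral
vanishes. By Weyl's lemma, $(2\partial u)^2$ agrees almost everywhere with an
entire function $R$.

Finally, $2\partial u=\frac12V'+G$, where $G=2\partial(u-g)+C^\sigma$ is the
sum of an $L^2$ function and a bounded function. The mean value property on
$D_1(z)$ gives
$$
R(z)-\tfrac14V'(z)^2=\frac1\pi\int_{D_1(z)}(V'G+G^2)\,dm_2=O(|z|^{N-1}),
\qquad z\to\infty .
$$
As $N-1<2N-2$, Liouville's theorem shows that $R$ is a polynomial of degree
$2N-2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{main}}\label{sec_proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $u$, $\mu$ and $R$ are those of Proposition \ref{limit}.

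\subsection{The measure $\mu$}

We first determine $u$ near its zeros.

\begin{lem}\label{local}
Let $u(a)=0$, and let $k\geq0$ be the order of vanishing of $R$ at $a$. Near
$a$ put $\zeta(z)=\int_a^z\sqrt{R(s)}\,ds$, which is defined up to sign.
There is a conformal coordinate $\eta$, ranging over a disc with center
$\eta(a)=0$, in which $\{\re\zeta=0\}$ consists of $k+2$ radii. In each
sector between consecutive radii, either $u=|\re\zeta|$ or $u=-|\re\zeta|$.
\end{lem}

\begin{proof}
Termwise integration shows that $\zeta^2$ is holomorphic near $a$, with a
zero of order $k+2$. So $\zeta^2=\eta^{k+2}$ for a conformal coordinate
$\eta$. The set $\{\re\zeta=0\}=\{\eta^{k+2}\leq0\}$ consists of $k+2$ radii,
and a branch $\zeta=x+iy$ maps each sector between them conformally onto a
half-disc $\{|\zeta|<\delta,\ x>0\}$.

In this half-disc the equation $(2\partial u)^2=R$ reads $(u_x-iu_y)^2=1$.
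Thus $u_y=0$ and $u_x=\pm1$ almost everywhere. So $u=F(x)$, where $F(0+)=0$,
$F'=\pm1$, and $F$ is concave because $u$ is superharmonic. If $F'$ were not
constant, it would jump from $1$ to $-1$ at some $x_0>0$, and
$F(x_0)=x_0>0$. This is impossible, since $u$ is harmonic where it is
positive. Hence $F(x)=x$ or $F(x)=-x$.
\end{proof}

\begin{prop}\label{measure}
The support of $\mu$ is compact. It consists of finitely many trajectories of
$-R(z)dz^2$, each joining two distinct zeros of $R$, and their endpoints. The
measure $\mu$ has mass $1$, and
\begin{equation}\label{representation}
u=U^\mu+\tfrac12\varphi+\mathrm{const}.
\end{equation}
In particular $u\in g+\mathcal H$. The identities \eqref{R} and
\eqref{density} hold, and \eqref{S} holds on $\supp\mu$ away from the zeros
of $R$.
\end{prop}

\begin{proof}
Let $\Sigma=\supp\mu$ and let $Z$ be the set of zeros of $R$. Since $u$ is
finite, $\mu$ has no atoms. Let $a\in\Sigma$. As $\Sigma\subset\{u=0\}$,
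Lemma \ref{local} applies, and near $a$ the set $\Sigma$ lies on the $k+2$
radii. Along an open radius a branch $\zeta=x+iy$ is a conformal coordinate,
and $u$ is one of the functions $x$, $-x$, $|x|$, $-|x|$. The first two are
harmonic and the third is not superharmonic. So the radius is either disjoint
from $\Sigma$ or contained in it, and in the latter case
\begin{equation}\label{crease}
u=-|\re\zeta|,\qquad d\mu=\frac1\pi|d\zeta|=\frac1\pi|R(z)|^{1/2}|dz| .
\end{equation}
If $a\notin Z$, the two radii form a diameter, and the same argument applies
to the whole diameter. Thus $\Sigma\setminus Z$ is an analytic
one-dimensional manifold without boundary, closed in $\C\setminus Z$, and its
components are trajectories.

The set $\Sigma$ contains no Jordan curve. Indeed, if $\Omega$ were the
interior of one, then $u$ would be harmonic in $\Omega\cap\{u\neq0\}$ with
zero boundary values. So $u$ would vanish in $\Omega$, although
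$R\not\equiv0$.

Let $a\in\Sigma$ have distance greater than $1$ from $Z$. The trajectory
through $a$ must leave $D_1(a)$, for otherwise it would be a compact
manifold, hence a Jordan curve. By \eqref{crease},
$$
1\geq\mu(D_1(a))\geq\frac1\pi\inf_{D_1(a)}|R|^{1/2}.
$$
Since $R$ is a nonconstant polynomial, $\Sigma$ is bounded. It is therefore
covered by finitely many of the neighborhoods in Lemma \ref{local}. So
$\Sigma$ is a finite graph without cycles, whose vertices are in $Z$ and
whose edges are trajectories.

By the Riesz decomposition theorem, $u=U^\mu+\frac12\varphi+H$ with $H$
harmonic in $\C$. Near infinity,
$$
2\partial(u-g)=2\partial H+C^\mu-C^\sigma
=2\partial H+\frac{1-\mu(\C)}z+O(z^{-2}).
$$
This function is holomorphic and square integrable near infinity, so its
Laurent series contains only the powers $z^{-2},z^{-3},\dots$. Since
$\partial H$ is entire, $H$ is constant and $\mu(\C)=1$. This proves
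\eqref{representation}. It follows that $u-g$ is bounded, and that
$2\partial u=C^\mu+V'/2$ off $\Sigma$, which gives \eqref{R}.

By \eqref{crease}, both sides of \eqref{S} equal $-|R|^{1/2}$ on
$\Sigma\setminus Z$. Finally, orient an arc of $\Sigma$ and choose the sign
of $\zeta$ so that $d\zeta=i|d\zeta|$ along it. To the left of the arc we
have $\re\zeta<0$, so $u=\re\zeta$ and $2\partial u=\zeta'$. Hence
$R_+^{1/2}ds=d\zeta=\pi i\,d\mu$, which is \eqref{density}.
\end{proof}

\subsection{The contour $\Gamma_0$}

Let
$$
\Lambda=\{z\in\C\mid u(z)\geq0\}.
$$
We call two points of $\Lambda$ \emph{linked} if they are equal or are joined
by a finite chain of compact analytic Jordan arcs in $\Lambda$. This is an
equivalence relation.

\begin{lem}\label{linked}
For $\rho$ large enough, the rays $L_j=\{re^{i\theta_j}\mid r\geq\rho\}$ lie
in $\Lambda$. If $j$ and $k$ belong to the same block of $\mathcal P$, then
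the points $z_j=\rho e^{i\theta_j}$ and $z_k=\rho e^{i\theta_k}$ are linked.
\end{lem}

We deduce the theorem from this lemma, and prove the lemma in Section
\ref{sec_linked}.

\begin{proof}[Proof of Theorem \ref{main}]
For $A\in\mathcal P_0$, let $\Gamma_A$ consist of the rays $L_j$, $j\in A$,
and of finitely many chains in $\Lambda$ that link their initial points. Each
$\Gamma_A$ is connected, so $\Gamma_0=\bigcup_{A\in\mathcal P_0}\Gamma_A$
satisfies Definition \ref{def_T}. It is a conductor, and $u\geq0$ on it. By
Proposition \ref{duality}, Proposition \ref{limit} ii) and \eqref{M},
$$
I^\varphi(\Gamma_0)\geq J(u)\geq M\geq
\sup_{\Gamma\in\mathcal T}I^\varphi(\Gamma)\geq I^\varphi(\Gamma_0).
$$
So all these numbers are equal, and $\Gamma_0$ is a maximizer. The case of
equality in Proposition \ref{duality} gives $u=u_{\Gamma_0}$. Hence $\mu$ is
the equilibrium measure of $\Gamma_0$, and the remaining assertions are
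contained in Proposition \ref{measure}.
\end{proof}

\begin{rem}
The proof also describes an arbitrary maximizer $\Gamma\in\mathcal T$. We may
choose $K_n\subset\Gamma$, because then
$M=I^\varphi(\Gamma)\leq I^\varphi(K_n)\leq M_n\to M$. The resulting measure
$\mu$ is supported in $\Gamma$ and satisfies $I^\varphi(\mu)=M$. Thus every
maximizer has an equilibrium measure with the properties in Proposition
\ref{measure}.
\end{rem}

\subsection{Proof of Lemma \ref{linked}}\label{sec_linked}

Every $a\in\Lambda$ is linked to all nearby points of $\Lambda$. If $u(a)>0$
we use segments, and if $u(a)=0$ we use radial segments in the coordinate
$\eta$ of Lemma \ref{local}. So the equivalence classes are relatively open
in the closed set $\Lambda$, and every union of classes is closed in $\C$.

By \eqref{representation}, for each $\ell=1,\dots,N$,
$$
r^{-N}u(re^{i\theta})\to\tfrac12|a_0|\cos N(\theta-\theta_\ell),
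\qquad r\to\infty,
$$
uniformly in $\theta$, and the $\theta$-derivatives converge uniformly too.
For large $r$, the function $u(re^{i\theta})$ is therefore positive for
$|\theta-\theta_\ell|\leq\frac\pi{4N}$, and on either side it decreases as
$|\theta-\theta_\ell|$ grows from $\frac\pi{4N}$ to $\frac{3\pi}{4N}$. Take
$\rho$ so large that this holds for all $r\geq\rho$ and that Lemma
\ref{valleys} applies. Then $L_\ell\subset\Lambda$, and every point of
$\Lambda\cap W_\ell$ is linked to $z_\ell$ by a circular arc and a segment of
$L_\ell$.

Let $j,k\in A\in\mathcal P_0$. Let $\Lambda_1$ be the class of $z_j$, put
$\Lambda_2=\Lambda\setminus\Lambda_1$, and suppose that $z_k\in\Lambda_2$.
The two sets
$$
X_\nu=\big(\Lambda_\nu\cap\overline{D_\rho}\big)\cup
\bigcup_{\ell:\ z_\ell\in\Lambda_\nu}W_\ell,\qquad\nu=1,2,
$$
are disjoint by the previous paragraph. Each is the union of a compact set
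and some of the $W_\ell$, so they are at a positive distance $d$ from each
other.

We have $u_n\geq0$ on $K_n$, and $u_n\to u$ uniformly on $\overline{D_\rho}$.
So every accumulation point of a sequence $x_n\in K_n\cap\overline{D_\rho}$
lies in $\Lambda\cap\overline{D_\rho}$. Together with Lemma \ref{valleys},
this shows that for large $n$ every point of $K_n$ is within distance $d/3$
of $X_1\cup X_2$. But for $n\geq\rho$ the piece of $K_n$ that belongs to $A$
is connected and meets both $W_j\subset X_1$ and $W_k\subset X_2$. This
contradiction proves that $z_k\in\Lambda_1$. \qed

\end{document}
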